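\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Hausdorff dimension applied to counting distinct denominators and lengths, and a rigidity theorem in negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Denominators of fractions record the distances between horoballs for the modular surface, and so they can be defined on any negatively curved surface with a cusp. We show that the number of distinct denominators up to $N$ is at least $N^{2/(1+d)-o(1)}$, where $d\le1$ is a dimension attached to the measure of maximal entropy. The modular surface attains this bound. We deduce a rigidity theorem: the denominators can be as sparse as the integers only if the curvature is constant. The same method gives explicit exponents for the number of distinct lengths of closed geodesics, in variable curvature and for Schottky groups, and for the number of quadratic fields which meet the beginning of the Lagrange spectrum.
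\end{abstract}

\section{Introduction}

Counting geodesics is well understood. Counting the \emph{different} values taken by their lengths is much harder, and Zaremba's problem is the best known instance. If the digits of a continued fraction are restricted to an alphabet whose limit set has dimension $\delta$, then about $N^{2\delta}$ fractions have denominator at most $N$. Hensley's bound for the number of distinct denominators is the square root of this. Bourgain and Kontorovich \cite{BK} improved on it, and obtained almost all admissible integers when $\delta$ is close to $1$. Pollicott and Vytnova \cite{PV} gave rigorous values for the dimensions that enter such results.

Here we ask how dimension controls the number of distinct lengths when there is no arithmetic, and even no group of matrices, to rely on. We consider complete orientable surfaces $M$ of negative curvature, of one of three kinds:
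\begin{itemize}
\item \emph{closed};
\item \emph{cusped}: non-compact, of finite area, and of curvature $-1$ outside a compact set;
\item \emph{Schottky}: hyperbolic, convex cocompact, non-elementary and of infinite area.
\end{itemize}
Let $h$ be the topological entropy of the geodesic flow, let $\mu$ be the measure of maximal entropy, and let $\chi$ be its positive Lyapunov exponent. We put
$$d=h/\chi .$$
For a closed surface $\dim_H\mu=1+2d$ by Young's formula \cite{Young}. For a Schottky surface $\chi=1$, and $d=h$ is the Hausdorff dimension of the limit set.

\subsection*{Application I: Denominators and rigidity}

Let $M$ be cusped and fix a horoball neighbourhood of one cusp. Its lifts to the universal cover are disjoint horoballs. The distances between them are the sojourn times of scattering theory \cite{Gu}.

\begin{definition}
A \emph{denominator} of $M$ is a number $\exp(\frac h2\operatorname{dist}(H,H'))$, where $H\ne H'$ are two of these horoballs. We write $D_M(N)$ for the number of distinct denominators which are at most $N$.
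\end{definition}

For the modular surface we can use the Ford horoballs. Those at $\infty$ and at $p/q$ are at distance $2\log q$, so we recover the usual denominators. The modular surface and its finite covers therefore have $D_M(N)=O(N)$. Our main result says that no surface has a smaller exponent, and that any variation of the curvature raises it.

\begin{thm}\label{main}
For every cusped surface,
$$D_M(N)\ge N^{\frac2{1+d}-o(1)} .$$
Moreover $d\le 1$, with equality only in constant curvature. Thus if the curvature is not constant, there is $\kappa>0$ with $D_M(N)\ge N^{1+\kappa}$ for all large $N$.
\end{thm}

\begin{cor}
If the denominators of a cusped surface are integers, or more generally if unit intervals contain a bounded number of them, then the surface is hyperbolic.
\end{cor}

This belongs with the conjectures of Sarnak and Schmutz \cite{Sar,Sch}, that sparse trace sets characterise the arithmetic groups among Fuchsian lattices. Those conjectures compare hyperbolic metrics with one another, whereas Theorem \ref{main} compares them with metrics of variable curvature.

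\subsection*{Application II: Lengths of closed geodesics}

Let $\mathcal N_M(L)$ be the number of distinct lengths, at most $L$, of closed geodesics. For closed surfaces the error term of Pollicott and Sharp \cite{PS}, based on the work of Dolgopyat \cite{Do}, gives $\mathcal N_M(L)\ge e^{cL}$ with an unspecified $c>0$.

\begin{thm}\label{closed}
For each of the three kinds of surface,
$$\mathcal N_M(L)\ge\exp\Bigl(\Bigl(\frac h{1+2d}-o(1)\Bigr)L\Bigr).$$
\end{thm}

For a closed surface the exponent is $h/\dim_H\mu$. For a Schottky surface of dimension $\delta$ it is $\delta/(1+2\delta)$, which is asymptotic to the upper bound $\delta$ as $\delta\to0$.

\begin{example}
McMullen's group generated by three symmetric reflections, studied in \cite{PV}, has $\delta=0.2955464\ldots$ Its orientation preserving subgroup therefore has at least $e^{0.1857L}$ distinct lengths up to $L$, for large $L$.
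\end{example}

\subsection*{Application III: The Lagrange spectrum}

For $t>3$ let $\delta(t)$ be the Hausdorff dimension of the set of numbers with Lagrange value below $t$. It is positive \cite{Mo}.

\begin{thm}\label{fields}
At least $X^{\delta(t)/(1+2\delta(t))-o(1)}$ real quadratic fields of discriminant at most $X$ contain an irrational number with Lagrange value below $t$.
\end{thm}

The exponent exceeds $\delta(t)/2$ exactly when $\delta(t)<\frac12$, that is, when $t$ lies below the transition point $3.334384\ldots$ of \cite{MMPV}.

\begin{rem}
We do not settle the conjectures of Zaremba or Hensley, and we do not decide which hyperbolic surfaces have $D_M(N)=N^{1+o(1)}$. Theorem \ref{main} is sharp for covers of the modular surface. We do not claim that any of the other exponents is optimal.
\end{rem}

\section{Definitions and preliminary results}

We write $A\lesssim B$ for $A=O(B)$, and $A\asymp B$ when also $B=O(A)$.

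\subsection{Dual schemes}

We use an iterated function scheme together with a second one that reads words backwards. Let $I$ and $I^*$ be compact intervals with $0$ in their interiors. Let $\omega\colon I^*\times I\to(0,\infty)$ be $\alpha$-H\"older, with $\omega(y,0)=\omega(0,x)=1$, and put
$$k(y,x)=\int_0^y\!\!\int_0^x\omega .$$

\begin{definition}
A \emph{dual scheme} is a semigroup $\cS$ in which every element $g$ carries $C^1$ maps $g\colon I\to I$ and $g^*\colon I^*\to I^*$ with positive derivative, and a function $\tau_g\colon I\to\mathbb R$. We write
$$x_g=g(0),\qquad y_g=g^*(0),\qquad |g|=g'(0),\qquad \tau(g)=\tau_g(0).$$
We require that $fg$ acts as $f\circ g$, that $(fg)^*=g^*\circ f^*$, and that
\begin{gather}
\tau_{fg}(x)=\tau_f(gx)+\tau_g(x),\qquad \tau_g(x)=\tau(g)+k(y_g,x),\label{tau}\\
\omega(y,gx)\,g'(x)=\omega(g^*y,x)\,(g^*)'(y).\label{area}
\end{gather}
\end{definition}

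Putting $y=0$ or $x=0$ in \eqref{area} gives
\begin{equation}\label{der}
g'(x)=|g|\,\omega(y_g,x),\quad (g^*)'(y)=|g|\,\omega(y,x_g),\quad |fg|=|f||g|\,\omega(y_f,x_g).
\end{equation}
So $g$ and $g^*$ scale all distances by a factor $\asymp|g|\lesssim1$. Also $\tau(fg)=\tau(f)+\tau(g)+O(1)$.

Given base points $(y_0,x_0)\in I^*\times I$, the \emph{open length} of $g$ is
$$\lambda(g)=\tau_g(x_0)+k(y_0,gx_0).$$
If $g$ is a contraction with fixed point $g^+$, its \emph{closed length} is $\ell(g)=\tau_g(g^+)$. Both equal $\tau(g)+O(1)$.

\begin{definition}
Let $h,\chi>0$. A dual scheme has \emph{type $(h,\chi)$} if the following hold.
\begin{itemize}
\item[(A)] There is $c\in\cS$ with $x_c=y_c=0$ and $|c|<1$.
\item[(B)] There is $C$ such that for each $j\ge1$ some $g\in\cS$ satisfies
$$2^{-j}/C\le|\log\omega(y_g,x_g)|\le2^{-j},\qquad \bigl|\log|g|\bigr|+|\tau(g)|\le Cj .$$
\item[(C)] For all large $R$ there is a set $W_R\subset\cS$ of $e^{(h+o(1))R}$ elements $w$, with $\tau(w)=(1+o(1))R$ and $|w|=e^{-(\chi+o(1))R}$ uniformly. The intervals $w(I)$ are pairwise disjoint, and so are the intervals $w^*(I^*)$.
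\end{itemize}
\end{definition}

\subsection{Negatively curved surfaces}\label{geom}

Write $M=\Gamma\backslash\widetilde M$ and fix $o\in\widetilde M$. Let $(\cdot|\cdot)$ be the Gromov product at $o$. For $x\in\partial\widetilde M$ let
$$\beta(g,x)=\lim_{z\to x}\bigl(\operatorname{dist}(g^{-1}o,z)-\operatorname{dist}(o,z)\bigr).$$
This is a cocycle, and
\begin{equation}\label{gromov}
2(gx|gy)=2(x|y)+\beta(g,x)+\beta(g,y).
\end{equation}
A hyperbolic element $g$ has attracting and repelling fixed points $g^\pm$, and $\beta(g,g^+)$ is the length of its closed geodesic.

Let $u$ be the curvature of the unstable horocycles. It is a bounded continuous function on the unit tangent bundle, and $\chi=\int u\,d\mu$. Along the flow it satisfies $\dot u+u^2+K_M=0$, where $K_M$ is the Gaussian curvature. We need four known facts.

\begin{itemize}
\item[(G1)] The weak stable and unstable foliations are $C^{1+\alpha}$ for some $\alpha>0$ \cite{HP,Ha}. (The invariant section argument needs only uniform bounds on the geometry, which hold for our surfaces.) So $\partial\widetilde M$ has a $\Gamma$-invariant $C^{1+\alpha}$ structure, H\"older equivalent to a visual metric. In it the Liouville measure on the space of geodesics has a positive, locally H\"older density, and $-\log g'(g^+)$ is the integral of $u$ around the closed geodesic of $g$.

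\item[(G2)] (Otal \cite{Ot}.) For disjoint arcs $[y,y']$ and $[x,x']$, the suitably normalised Liouville measure of $[y,y']\times[x,x']$ equals
$$\pm2\bigl((y|x)-(y|x')-(y'|x)+(y'|x')\bigr),$$
with a sign depending only on the orientations.

\item[(G3)] (\cite{DOP}, \cite[Ch.~5]{Ro}.) The measure $\mu$ is an ergodic probability measure whose support is the non-wandering set. There are $e^{(h+o(1))R}$ closed geodesics with length in $(R-1,R]$. They equidistribute to $\mu$ against bounded continuous functions.

\item[(G4)] (\cite[Ch.~6 and 7]{PPS}.) If the area is finite, every invariant probability measure $\nu$ has entropy at most $\int u\,d\nu$. Equality holds only for the normalised Liouville measure.
\end{itemize}

In (G3), the average of a bounded continuous function $\varphi$ around a closed geodesic is $\int\varphi\,d\mu+o(1)$ for all but a proportion $o(1)$ of the geodesics. To see this, apply equidistribution to $|\bar\varphi-\int\varphi\,d\mu|$, where $\bar\varphi$ is a long time average of $\varphi$, and use the ergodic theorem.

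\section{Estimates on the number of lengths}

All three applications come from the next result.

\begin{thm}\label{core}
Let $\cS$ have type $(h,\chi)$ and let $\eps>0$. For all large $m$, uniformly in the base points, there are at least $e^{(1-\eps)m}$ elements $g\in\cS$ with
$$\tau(g)\le(1+\eps)\Bigl(\frac1h+\frac1\chi\Bigr)m$$
whose open lengths differ pairwise by at least $e^{-m}$.
\end{thm}

\begin{cor}\label{count}
Put $d=h/\chi$. Up to $L$ there are at least $\exp\bigl((\frac h{1+d}-o(1))L\bigr)$ distinct open lengths, and at least $\exp\bigl((\frac h{1+2d}-o(1))L\bigr)$ distinct closed lengths.
\end{cor}

\begin{proof}
The first claim is immediate. For the second, fix $f\in W_R$ with $R=(1+\eps)m/\chi$, and use the base points $(y_f,x_f)$. By \eqref{tau},
$$\ell(gf)=\tau(f)+\lambda(g)+O(|f|),$$
and $|f|=o(e^{-m})$. So the elements $g$ of Theorem \ref{core} give distinct values $\ell(gf)$, all at most $(1+2\eps)(\frac1h+\frac2\chi)m$.
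\end{proof}

To prove Theorem \ref{core} we show that the open length of a random word has a smooth distribution down to scale $e^{-m}$. As in \cite{BK}, we cut the word into blocks. At a given frequency each block interacts bilinearly with one distant block. The matrices which arise are those of the fractal uncertainty principle \cite{DZ,BD}. Square root cancellation for their norms is the heuristic behind the conjecture of Jakobson and Naud \cite{JN}; see \cite{CD} for recent bounds.

We avoid estimating these norms. A fourth moment, akin to the additive energy used in \cite{DZ}, shows that the large singular values carry little mass. We bound their contribution in $L^1$, and use $L^2$ only for the remainder.

Fix $\eps<1/100$. It is enough to prove the theorem with $7\eps$ in place of $\eps$. Fix integers
$$b\ge7/\eps,\qquad P_1>\max\{5b/(\eps d),\,2/\eps\},\qquad P=P_1+\lceil dP_1\rceil .$$
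Implied constants may depend on these and on $\cS$. We let $m\to\infty$ and put $R=(\log m)^2$.

\subsection{Letters and spacers}

\begin{lemma}\label{letters}
There are a set $W\subset\cS$ of $D=e^{(h+o(1))R}$ \emph{letters} and a number $\sigma=e^{-(\chi+o(1))R}$ such that:
\begin{enumerate}
\item every letter has $\tau(w)=(1+o(1))R$;
\item every product $g$ of $j\le m$ letters has $|g|\asymp\sigma^j$;
\item the intervals $w(I)$ are at distance $\gtrsim\sigma$ from each other, and so are the intervals $w^*(I^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider $w=c^nvc^n$ with $v\in W_R$ and $n=\lceil R^{3/4}\rceil$. Losing a factor $O(mR)=e^{o(R)}$ in number, we keep those with $\log|w|$ within $1/m$ of a common value $\log\sigma$.

If $g$ begins with a letter then $x_g=O(|c|^n)$, so $\omega(y_w,x_g)=1+O(1/m)$. Now \eqref{der} gives part 2.

The interval $v(I)$ contains a neighbourhood of size $\gtrsim|v|$ of $vc^n(I)$, and is disjoint from the other such intervals. Applying $c^n$ gives a separation $\gtrsim|c|^n|v|\gtrsim\sigma$. The dual maps are treated in the same way.
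\end{proof}

Letters all contract at nearly the same rate. We also need a few elements whose rate can be tuned precisely. Put $\eta=\sigma^bD^{-b}$ and $S=\lceil1/\eta\rceil$.

\begin{lemma}\label{spacers}
There are \emph{spacers} $s_1,\dots,s_S\in\cS$ and a positive integer $r=O(R)$ with
$$\tau(s_j)=O(R^2),\qquad |s_j|\asymp\sigma^r,\qquad \log|s_j|=\mathrm{const}+j/S+O(\eta).$$
The intervals $s_j(I)$ and $s_j^*(I^*)$ lie within $O(\eta^{1/\alpha})$ of $0$.
\end{lemma}

\begin{proof}
For each $j\le\lceil\log_2(1/\eta)\rceil$ take $\lceil2C\rceil$ copies of the element in (B). This gives a list $g_1,\dots,g_n$ with $n=O(R)$. Put $t_i=\log\omega(y_{g_i},x_{g_i})$. By the greedy algorithm every point of $[0,1]$ is within $\eta$ of a subset sum of the $|t_i|$. The subset sums of the $t_i$ form a translate of the set of these sums.

Choose a power $z$ of $c$, with exponent $O(R)$, such that $|z|^\alpha\le\eta/n$. Consider
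$$s=z\,v_1\,z\,v_2\cdots z\,v_n\,z,\qquad v_i\in\{g_izg_i,\ g_ig_iz\}.$$
Expand $|s|$ using \eqref{der}. A junction next to $z$ contributes a factor $1+O(|z|^\alpha)$, and a junction $g_ig_i$ contributes $e^{t_i}(1+O(|z|^\alpha))$. Hence
$$\log|s|=\mathrm{const}+\sum_{i:\,v_i=g_ig_iz}t_i+O(\eta).$$
We select the $s_j$ among these words. Finally we append to all of them the same power of $c$, with exponent $O(R)$, to make $|s_j|$ comparable with a power of $\sigma$.
\end{proof}

\subsection{A random word}

Let $q=\lceil m/((1-5\eps)P_1b\log D)\rceil$ and $K=P_1q$. Then $K\asymp m/R$ and
\begin{equation}\label{size}
e^m\le D^{(1-5\eps)bK}=e^{(1+o(1))m}.
\end{equation}
Let $\gamma$ be a product of $P$ \emph{segments}, each consisting of one spacer followed by $qb$ letters. All of these symbols are chosen independently and uniformly. Then
\begin{equation}\label{total}
\tau(\gamma)=(1+o(1))PqbR\le(1+7\eps)(1+d)m/h .
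\end{equation}

We call the letters in the first $P_1$ segments \emph{free}. The other letters and all of the spacers are \emph{frozen}. We write $\E'$ for the average over the free letters and $\E$ for the full average. Let $\nu$ be the law of $\lambda(\gamma)$ given the frozen symbols.

Fix a frequency $T\in[e^{\eps m},e^m]$, and define the integer $a$ by
$$\sigma^2<T\sigma^a\le\sigma .$$
Give letters weight $1$ and spacers weight $r$. A subword $g$ of $\gamma$ of weight $j$ then has $|g|\asymp\sigma^j$. By \eqref{size} and the choice of $P_1$ and $P$,
\begin{equation}\label{range}
qb<a-b,\qquad a\le(P-P_1)qb .
\end{equation}

Cut the first $P_1$ segments into blocks $g_1,\dots,g_J$. There are $P_1$ blocks consisting of one spacer, and $K$ \emph{ordinary} blocks consisting of $b$ letters. Write $\gamma=g_1\cdots g_Jv$, and $y_i=y_{g_i}$ for $i\ge1$. By \eqref{tau},
\begin{equation}\label{sum}
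\lambda(\gamma)=\tau_v(x_0)+\sum_{i=1}^J\tau(g_i)+\sum_{i=0}^Jk\bigl(y_i,\,g_{i+1}\cdots g_Jv(x_0)\bigr).
\end{equation}

The \emph{window} $V_i$ is the shortest initial subword of $g_{i+1}\cdots g_Jv$ with weight at least $a$. It exists by \eqref{range}, and its right end is non-decreasing in $i$.

We call $i$ \emph{active} if $g_i$ is ordinary and the last $b$ symbols of $V_i$ are letters. We then write $V_i=G_if_i$ with $f_i\in W^b$. In this case $G_i$ has weight $a-b$ and $V_{i-1}=g_iG_i$. This gives the property on which the proof rests:
\begin{equation}\label{fresh}
\text{if $i$ is active, then $f_i$ lies to the right of $V_j$ for all $j<i$.}
\end{equation}
A given spacer is among the last $b$ symbols of at most $r+b$ windows. So there are $K-O(R)$ active indices.

Replacing the last argument of $k$ in \eqref{sum} by $x_{V_i}$ changes each term by $O(\sigma^a)$. For active $i$, \eqref{der} gives $x_{V_i}-x_{G_i}=|G_i|\,\partial_yk(y_{G_i},x_{f_i})$. Therefore
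$$k(y_i,x_{V_i})=k(y_i,x_{G_i})+\Phi_i+O(|G_i|^{1+\alpha}),$$
where
$$\Phi_i=|G_i|\;\partial_xk(y_i,x_{G_i})\;\partial_yk(y_{G_i},x_{f_i}).$$
Since $a\to\infty$, this error is also $O(\sigma^a)$. We have shown that
\begin{equation}\label{split}
\lambda(\gamma)=Z+\Phi+O(m\sigma/T),\qquad Z=\tau_v(x_0)+\sum_{i=0}^Jz_i,\qquad \Phi=\sum_{i\text{ active}}\Phi_i .
\end{equation}
Here $z_i$ depends only on $(g_i,G_i)$ if $i$ is active, and only on $(g_i,V_i)$ otherwise; $z_0$ depends only on $V_0$. We have $Z=O(m)$. Also $|\Phi|\lesssim m\sigma^{a-b}$, so for large $m$
$$|\Phi|\le\Omega:=\sigma^{-b}/T .$$

\subsection{The fourth moment}

Fix $t$ with $T\le|t|\le4T$. For active $i$ and given $G_i$, we regard $e^{-\mathrm it\Phi_i}$ as a matrix $M_i(g_i,f_i)$. Its rows are unit vectors in $L^2(W^b)$, where $W^b$ carries the uniform probability measure. Put
$$Q_i=\E_{\hat g\in W^b}\bigl|\langle M_i(g_i,\cdot),M_i(\hat g,\cdot)\rangle\bigr|^2 .$$
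This is a function of $(g_i,G_i)$. We call $i$ \emph{bad} if $Q_i>D^{5-b}$.

\begin{lemma}\label{bad}
The probability that more than $\eps K$ indices are bad is at most $\sigma^{2b}$.
\end{lemma}

\begin{proof}
Fix all of the letters. By \eqref{range} each $G_i$ contains a spacer. We say that the last one \emph{governs} $i$. Fix the earlier spacers too, and let the governing spacer run through $s_1,\dots,s_S$.

By Lemma \ref{spacers} and \eqref{der}, the points $x_{G_i}$ and $y_{G_i}$ stay within $O(\eta^{1/\alpha})$ of fixed points $\bar x$ and $\bar y$. The number $|G_i|$ equals $e^{j/S}(1+O(\eta))$ times a constant. Hence
$$t\Phi_i=\xi e^{j/S}A(g_i)B(f_i)+O(D^{-b}),$$
where
$$A(g)=\partial_xk(y_g,\bar x),\qquad B(f)=\partial_yk(\bar y,x_f),\qquad \sigma^{2-b}\lesssim|\xi|\lesssim\sigma^{1-b}.$$
The mean of $Q_i$ over $j$ is therefore $\int_0^1Q(\xi e^\rho)\,d\rho+O(D^{-b})$, where
$$Q(\zeta)=\E_{\hat g,f,\hat f}\,e^{-\mathrm i\zeta\Delta}\ge0,\qquad \Delta=\bigl(A(g_i)-A(\hat g)\bigr)\bigl(B(f)-B(\hat f)\bigr).$$
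Majorise the indicator function of $[1,e]$ by a fixed non-negative integrable function whose Fourier transform is supported in $[-1,1]$. This bounds the integral by a constant times the probability that $|\Delta|\le1/|\xi|$.

Suppose that $\hat g$ and $g_i$ share exactly $n$ final letters, and that $f$ and $\hat f$ share exactly $n'$ initial letters. If $n,n'<b$, then Lemma \ref{letters} and the positivity of $\omega$ give $|\Delta|\gtrsim\sigma^{n+n'+2}$. So in every case $|\Delta|\le1/|\xi|$ forces $n+n'\ge b-4$. This has probability $O(D^{4-b})$. By Markov's inequality, $i$ is bad with conditional probability $O(1/D)$.

The words $f_i$ are disjoint by \eqref{fresh}, and $f_i$ lies in the segment of its governing spacer. So a spacer governs at most $q$ indices. Call it \emph{exceptional} if it governs more than $\eps K/(2P)$ bad indices. This event does not depend on later spacers, and it has probability $O(1/D)$ given the earlier ones.

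If at most $\eps P_1/2$ spacers are exceptional, then at most $\eps K$ indices are bad. The opposite case has probability $O(D^{-\eps P_1/2})$. This is at most $\sigma^{2b}$, because $D=\sigma^{-d+o(1)}$ and $\eps P_1d>5b$.
\end{proof}

\subsection{Square root cancellation}

\begin{lemma}\label{cancel}
We can write $e^{-\mathrm it\Phi}=F_t+Y_t$, where $\E|Y_t|\le2\sigma^{2b}$ and
$$\E\bigl|\E'[e^{-\mathrm i\zeta Z}F_t]\bigr|^2\le9^KD^{-(1-4\eps)bK}\qquad\text{for all }\zeta\in\mathbb R .$$
\end{lemma}

\begin{proof}
\emph{Step 1 (Splitting one matrix).} Fix an active $i$ and the word $G_i$. We let a matrix $M$ act on $L^2(W^b)$ by $\Psi\mapsto\E_g\Psi(g)M(g,\cdot)$. Put $\Sigma=M_iM_i^*$, so that
$$Q_i=\langle\Sigma M_i(g_i,\cdot),M_i(g_i,\cdot)\rangle .$$
Let $\Pi$ be the spectral projection of $\Sigma$ for the eigenvalues above $D^{7-b}$. We split $M_i=M_i^0+M_i^1+M_i^2$ row by row. A bad row goes into $M_i^0$. For any other row, its image under $\Pi$ goes into $M_i^1$ and the remainder goes into $M_i^2$.

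All rows of these three matrices have norm at most $1$, so all three operators have norm at most $1$. Moreover
\begin{equation}\label{norms}
\|M_i^1(g,\cdot)\|^2\le D^{b-7}D^{5-b}=D^{-2},\qquad \|M_i^2\|^2\le\|(1-\Pi)\Sigma\|\le D^{7-b}.
\end{equation}
Expand $e^{-\mathrm it\Phi}=\prod_i(M_i^0+M_i^1+M_i^2)$ into at most $3^K$ terms. Let $F_t$ be the sum of the terms which have at most $\eps K$ factors of type $0$ and at most $\eps K$ factors of type $1$.

\emph{Step 2 (The remainder).} The terms with more than $\eps K$ factors of type $0$ add up to $e^{-\mathrm it\Phi}$ times the indicator function of the event in Lemma \ref{bad}. Every other term of $Y_t$ has more than $\eps K$ factors of type $1$.

Take the absolute value of such a term, and average over the $f_i$ in decreasing order of $i$. By \eqref{fresh}, no earlier factor involves $f_i$. So each average contributes at most $1$, and at most $1/D$ for type $1$. Thus
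$$\E|Y_t|\le\sigma^{2b}+3^KD^{-\eps K}\le2\sigma^{2b}.$$

\emph{Step 3 (The main part).} Fix the spacers and one term of $F_t$. The factor $e^{-\mathrm i\zeta\tau_v(x_0)}$ involves no free letter, and we can drop it. What remains is a product $N_0\cdots N_J$. Here $N_i=e^{-\mathrm i\zeta z_i}$, multiplied by one of $M_i^0$, $M_i^1$, $M_i^2$ when $i$ is active.

Let $\Psi_i$ be the average of $N_0\cdots N_i$ over the letters of $g_1,\dots,g_i$. It is a function of the letters of $V_i$, and
$$\Psi_i=\E_{g_i}[\Psi_{i-1}N_i].$$
If $i$ is inactive then $\|\Psi_i\|_2\le\|\Psi_{i-1}\|_2$. If $i$ is active, then $\Psi_{i-1}e^{-\mathrm i\zeta z_i}$ depends only on $(g_i,G_i)$. So for each fixed $G_i$ we obtain $\Psi_i$ by applying one of the three operators of Step 1 to this function. The norm does not increase, and for type $2$ its square is multiplied by at most $D^{7-b}$.

At least $(1-3\eps)K$ factors have type $2$, and $b-7\ge(1-\eps)b$. Hence $\|\Psi_J\|_2^2\le D^{-(1-4\eps)bK}$. Summing over the terms with the triangle inequality completes the proof.
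\end{proof}

\subsection{Proof of Theorem \ref{core}}

Let $\phi$ be a real Schwartz function with $\widehat\phi=1$ on $[-1,1]$ and $\widehat\phi=0$ outside $[-2,2]$. Put $\phi_T(z)=T\phi(Tz)$ and $\psi_T=\phi_{2T}-\phi_T$. Then $\widehat{\psi_T}$ is bounded and supported on $T\le|t|\le4T$. We claim that
\begin{equation}\label{LP}
\E\|\nu*\psi_T\|_1\le m^{-2}\qquad\text{for }e^{\eps m}\le T\le e^m .
\end{equation}

We have $\nu*\psi_T(z)=\E'\psi_T(z-\lambda(\gamma))$. By \eqref{split}, replacing $\lambda(\gamma)$ by $Z+\Phi$ changes this by $O(m\sigma)$ in $L^1$.

Let $\theta$ be smooth, equal to $1$ on $[-2,2]$ and supported in $[-3,3]$. Since $|\Phi|\le\Omega$, inserting the factor $\theta((z-Z)/\Omega)$ costs $O(1/(\Omega T))=O(\sigma^b)$ in $L^1$. By Fourier inversion we are left with
$$\E'\Bigl[\theta\Bigl(\frac{z-Z}\Omega\Bigr)\frac1{2\pi}\int\widehat{\psi_T}(t)\,e^{\mathrm it(z-Z)}(F_t+Y_t)\,dt\Bigr].$$
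The part containing $Y_t$ has expected $L^1$ norm $O(\Omega T\sigma^{2b})=O(\sigma^b)$.

Call the other part $H(z)$. Its Fourier transform is
$$\widehat H(\zeta)=\frac1{2\pi}\int\widehat{\psi_T}(t)\,\Omega\,\widehat\theta(\Omega(\zeta-t))\;\E'[e^{-\mathrm i\zeta Z}F_t]\,dt .$$
Lemma \ref{cancel}, with the inequalities of Minkowski and Young, gives
$$\E\|H\|_2^2\lesssim T\,9^KD^{-(1-4\eps)bK}\le9^KD^{-\eps bK},$$
where we used \eqref{size}. The function $H$ is supported in an interval of length $O(m)$. Therefore $\E\|H\|_1\lesssim m^{1/2}3^KD^{-\eps bK/2}$. All of these bounds decay faster than any power of $m$, which proves \eqref{LP}.

Put $T_1=e^m$, and choose $T_0\in[e^{\eps m},2e^{\eps m}]$ so that $T_1/T_0$ is a power of $2$. Sum \eqref{LP} over the $O(m)$ dyadic frequencies between them. We find a choice of the frozen symbols for which
$$\|\nu*\phi_{T_1}-\nu*\phi_{T_0}\|_1\le\tfrac14 .$$
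Choose $C_1$ with $\int_{|z|>C_1}|\phi|<\frac14$, and let $U$ be the $(C_1/T_1)$-neighbourhood of the support of $\nu$. Then $\int_U\nu*\phi_{T_1}\ge\frac34$, and so $\int_U|\nu*\phi_{T_0}|\ge\frac12$.

Since $|\nu*\phi_{T_0}|\lesssim T_0$, the set $U$ has measure $\gtrsim1/T_0$. A maximal $e^{-m}$-separated subset of the support of $\nu$ therefore has $\gtrsim T_1/T_0\gtrsim e^{(1-\eps)m}$ points. Together with \eqref{total} this proves the theorem. No estimate depended on the base points. \qed

\section{Applications}

\subsection{The dual scheme of a surface}\label{scheme}

Let $I^*$ and $I$ be disjoint closed arcs of $\partial\widetilde M$. Suppose that $c\in\Gamma$ is hyperbolic, with $c^-$ interior to $I^*$ and $c^+$ interior to $I$. Put
$$\cS=\{g\in\Gamma:\ gI\subset I,\ g^{-1}I^*\subset I^*\},\qquad g^*=g^{-1}|_{I^*}.$$
Take $C^{1+\alpha}$ coordinates with $c^-$ and $c^+$ at the origin. Orient them so that, by (G2),
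$$k(y,x):=-2\bigl((y|x)-(y|c^+)-(c^-|x)+(c^-|c^+)\bigr)=\int_0^y\!\!\int_0^x\omega,$$
where $\omega$ is the Liouville density. In the new coordinates $\int_0^x\omega(0,\cdot)$ and $\omega(0,0)^{-1}\int_0^y\omega(\cdot,0)$, the density equals $1$ on both axes. Define
$$\tau_g(x)=\beta(g,x)-2(c^-|gx)+2(c^-|x).$$
Then \eqref{tau} follows from \eqref{gromov}, and \eqref{area} is the invariance of the Liouville measure. So $\cS$ is a dual scheme satisfying (A). Its closed lengths are lengths of closed geodesics.

\begin{lemma}\label{type}
The arcs can be chosen so that $\cS$ has type $(h,\chi)$.
\end{lemma}

\begin{proof}
\emph{Condition (C).} Take a small neighbourhood of a vector tangent to the axis of $c$. By (G3) and the remark following the four facts, most closed geodesics with length in $(R-1,R]$ meet its projection and have mean of $u$ equal to $\chi+o(1)$.

Lifting them gives $e^{(h+o(1))R}$ elements $w\in\Gamma$ with $w^\pm$ close to $c^\pm$. For large $R$ these lie in $\cS$. They satisfy $\tau(w)=R+O(1)$ and $|w|\asymp w'(w^+)=e^{-(\chi+o(1))R}$.

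If $x\in w(I)$, then $wo$ is within a bounded distance of the point at distance $R$ along the ray from $o$ to $x$. Since $\Gamma$ is discrete, each $w(I)$ meets a bounded number of the others. The same holds for the intervals $w^*(I^*)$. Keeping a positive proportion of the elements gives (C).

\emph{Condition (B) in constant curvature.} Use the upper half-plane with $c^+=0$ and $c^-=\infty$. Up to a linear change of coordinates $\omega=(1+xy)^{-2}$, so $|\log\omega|\asymp|xy|$. By the disjointness in (C), some $w\in\cS$ has $x_wy_w\ne0$. Then $g=c^nw$ has $x_g=|c|^nx_w$ and $y_g=y_w$. This gives (B).

\emph{Condition (B) in finite area.} First we show that on some rectangle $I^*\times I$ the density is not a function of $y$ times a function of $x$. Otherwise the Liouville measure $\Lambda$ would satisfy
$$\Lambda(A\times B)\,\Lambda(A'\times B')=\Lambda(A\times B')\,\Lambda(A'\times B)$$
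for any four disjoint arcs $A',A,B,B'$ in this cyclic order. Let the gap between $A$ and $B$ close. By (G2) the left side tends to infinity while the right side stays bounded, a contradiction.

Use such a rectangle. Axes of hyperbolic elements are dense, so $c$ exists. After normalisation $\omega\not\equiv1$. By the intermediate value theorem, for every large $j$ there is a point $(y,x)$, in a fixed compact subset of the interior, with $|\log\omega(y,x)|=2^{-j-1}$.

It remains to approximate this point by a short element of $\Gamma$. Given large $\rho$, there is $g_1\in\Gamma$ with
$$\operatorname{dist}(o,g_1o)\le2\rho+O(1),\qquad (g_1o|x)\ge\rho-O(1).$$
Indeed, follow the ray from $o$ to $x$ for time $\rho$. If we are then in a cusp horoball, continue in a direction making angles of at least $\pi/4$ with the directions to $o$ and to the centre of the horoball. We leave it within time $\rho+O(1)$. Every point outside the cusp horoballs is within a bounded distance of $\Gamma o$.

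Choose $g_2$ in the same way for $y$. Since $\Gamma$ is non-elementary, there is $f$ in a fixed finite subset of $\Gamma$ for which $(g_1^{-1}o|fg_2^{-1}o)$ is bounded. Put $g=g_1fg_2^{-1}$. Then $gI$ and $g^{-1}I^*$ are exponentially close, in $\rho$, to $x$ and $y$ respectively.

Take $\rho$ to be a large constant times $j$. Then $g\in\cS$ and $\log\omega(y_g,x_g)=\log\omega(y,x)+O(4^{-j})$. The closed geodesic of $g$ has length $O(j)$ and $u$ is bounded, so $\tau(g)$ and $\log|g|$ are $O(j)$. This is (B) for large $j$. Enlarging $C$ covers the remaining $j$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The centres of the lifts of the chosen horoball are dense in $\partial\widetilde M$. Take lifts $H^*$ and $H$ centred at $y_0\in I^*$ and $x_0\in I$, and take $o$ outside all of the lifts. For $g\in\cS$,
\begin{align*}
\operatorname{dist}(H^*,gH)&=\operatorname{dist}(o,H^*)+\operatorname{dist}(o,H)+\beta(g,x_0)-2(y_0|gx_0)\\
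&=\lambda(g)+\mathrm{const}.
\end{align*}
Lemma \ref{type} and Corollary \ref{count}, with $L=\frac2h\log N-O(1)$, give the bound on $D_M(N)$.

By (G4) we have $d\le1$. For the case of equality we repeat the entropy rigidity argument of Katok \cite{Ka}, using Manning's inequality \cite{Ma}.

Write the metric as $\varrho^2$ times the complete hyperbolic metric in its conformal class. The function $\varrho$ is bounded, since it tends to $1$ in the cusps. Let $A$ and $A_0$ be the areas of the given metric and of the hyperbolic one. By the Cauchy--Schwarz inequality, the hyperbolic mean $\bar\varrho$ of $\varrho$ is at most $(A/A_0)^{1/2}$.

Apply (G3) to the hyperbolic metric. It gives $e^{(1+o(1))R}$ non-peripheral free homotopy classes which have length at most $(\bar\varrho+o(1))R$ in the given metric. Hence
$$h\ge1/\bar\varrho\ge(A_0/A)^{1/2}.$$

Now suppose that $d=1$. By (G4), $\mu$ is the normalised Liouville measure. Integrating $\dot u+u^2+K_M=0$ and using the Gauss--Bonnet theorem, we obtain
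$$h=\int u\,d\mu\le\Bigl(\int u^2\,d\mu\Bigr)^{1/2}=(A_0/A)^{1/2}\le h .$$
So $u$ is constant, and therefore $K_M=-u^2$ is constant. \qed

\subsection{Proof of Theorem \ref{closed}}

This follows from Lemma \ref{type} and the second part of Corollary \ref{count}. \qed

\subsection{Proof of Theorem \ref{fields}}

Let $\eps>0$ be small. Moreira \cite[Lemma 2]{Mo} gives a finite set $B$ of words with two properties. Every bi-infinite concatenation of them has Markov value below $t$, and the associated Cantor set has dimension $\delta>\delta(t)-\eps$.

Consider the concatenations $a_1\cdots a_n$ of words from $B$ with $n$ even. The maps $x\mapsto[0;a_1,\dots,a_n+x]$ form a semigroup $\cS\subset\mathrm{PSL}_2(\mathbb Z)$. They preserve $I=[0,1]$, and their inverses preserve $I^*=[-\infty,-1]$. So \S\ref{scheme}, with any $c\in\cS$, makes $\cS$ a dual scheme.

The Cantor set has $e^{(\delta+o(1))R}$ cylinders of diameter $\asymp e^{-R}$. As in Lemma \ref{type}, discreteness gives (C) with $(h,\chi)=(\delta,1)$, and (B) follows.

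Corollary \ref{count} now gives $X^{\delta/(1+2\delta)-o(1)}$ distinct closed lengths $\ell\le\log X$. Each comes from a periodic continued fraction with Lagrange value below $t$. Its field contains the unit $e^{\ell/2}$ and has discriminant at most $(e^{\ell/2}-e^{-\ell/2})^2\le X$. A real quadratic field has $O(\log X)$ units between $1$ and $\sqrt X$, so each field arises from $O(\log X)$ of these lengths. Letting $\eps\to0$ completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{BD} J. Bourgain and S. Dyatlov, Fourier dimension and spectral gaps for hyperbolic surfaces, \emph{Geom. Funct. Anal.} 27 (2017).

\bibitem{BK} J. Bourgain and A. Kontorovich, On Zaremba's conjecture, \emph{Ann. of Math.} 180 (2014).

\bibitem{CD} A. Cohen and S. Dyatlov, A $1/40$ spectral gap for surfaces with $\delta=1/2$, arXiv:2609.30261.

\bibitem{DOP} F. Dal'Bo, J.-P. Otal and M. Peign\'e, S\'eries de Poincar\'e des groupes g\'eom\'etriquement finis, \emph{Israel J. Math.} 118 (2000).

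\bibitem{Do} D. Dolgopyat, On decay of correlations in Anosov flows, \emph{Ann. of Math.} 147 (1998).

\bibitem{Gu} V. Guillemin, Sojourn times and asymptotic properties of the scattering matrix, \emph{Publ. RIMS} 12 (1977), supplement.

\bibitem{Ha} B. Hasselblatt, Regularity of the Anosov splitting and of horospheric foliations, \emph{Ergodic Theory Dynam. Systems} 14 (1994).

\bibitem{HP} M. Hirsch and C. Pugh, Smoothness of horocycle foliations, \emph{J. Differential Geom.} 10 (1975).

\bibitem{JN} D. Jakobson and F. Naud, On the critical line of convex co-compact hyperbolic surfaces, \emph{Geom. Funct. Anal.} 22 (2012).

\bibitem{Ka} A. Katok, Entropy and closed geodesics, \emph{Ergodic Theory Dynam. Systems} 2 (1982).

\bibitem{Ma} A. Manning, Curvature bounds for the entropy of the geodesic flow on a surface, \emph{J. London Math. Soc.} 24 (1981).

\bibitem{MMPV} C. Matheus, C. G. Moreira, M. Pollicott and P. Vytnova, Hausdorff dimension of Gauss--Cantor sets and two applications to classical Lagrange and Markov spectra, arXiv:2106.06572.

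\bibitem{Mo} C. G. Moreira, Geometric properties of the Markov and Lagrange spectra, \emph{Ann. of Math.} 188 (2018).

\bibitem{Ot} J.-P. Otal, Sur la g\'eom\'etrie symplectique de l'espace des g\'eod\'esiques d'une vari\'et\'e \`a courbure n\'egative, \emph{Rev. Mat. Iberoamericana} 8 (1992).

\bibitem{PPS} F. Paulin, M. Pollicott and B. Schapira, Equilibrium states in negative curvature, \emph{Ast\'erisque} 373 (2015).

\bibitem{PS} M. Pollicott and R. Sharp, Exponential error terms for growth functions on negatively curved surfaces, \emph{Amer. J. Math.} 120 (1998).

\bibitem{PV} M. Pollicott and P. Vytnova, Hausdorff dimension estimates applied to Lagrange and Markov spectra, Zaremba theory, and limit sets of Fuchsian groups, arXiv:2012.07083.

\bibitem{Ro} T. Roblin, Ergodicit\'e et \'equidistribution en courbure n\'egative, \emph{M\'em. Soc. Math. France} 95 (2003).

\bibitem{Sar} P. Sarnak, Arithmetic quantum chaos, \emph{Israel Math. Conf. Proc.} 8 (1995).

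\bibitem{Sch} P. Schmutz, Arithmetic groups and the length spectrum of Riemann surfaces, \emph{Duke Math. J.} 84 (1996).

\bibitem{Young} L.-S. Young, Dimension, entropy and Lyapunov exponents, \emph{Ergodic Theory Dynam. Systems} 2 (1982).

\end{thebibliography}

\end{document}
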